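\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\DD{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Circles in the spectrum and exactly orthogonal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M\"uller and Tomilov showed that a Hilbert space operator has almost orthonormal orbits of every finite length precisely when its essential approximate point spectrum contains the unit circle. We characterize the operators for which these orbits can be made exactly orthogonal, as in Arveson's theorem on unitaries. We also describe geometrically all essential approximate point spectra which force this property, and determine all sets of exact orthogonality relations which follow from the presence of the circle alone.
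\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space operator $T$ whose spectrum contains the unit circle $\TT$ resembles a shift in several ways. If it is a contraction, it has a non-trivial invariant subspace \cite{BCP}. If it is unitary, the resemblance can be seen in single orbits. Arveson \cite{Arveson} showed that a unitary $T$ has full spectrum exactly when, for each $n$, the vectors $x,Tx,\dots,T^{n-1}x$ are mutually orthogonal for some $x\ne0$. This is a linear counterpart of the Rokhlin Lemma of ergodic theory.

M\"uller and Tomilov \cite[Theorem 1.1]{MT1} found a version of Arveson's theorem for all bounded operators. They proved that the essential approximate point spectrum $\si_{\pi e}(T)$ contains $\TT$ if and only if for all $\e>0$ and $n\in\NN$ some unit vector $x$ satisfies
\begin{equation}\label{almost}
|\langle T^jx,T^kx\rangle-\de_{jk}|<\e\quad(0\le j,k\le n-1),\qquad \|T^nx-x\|<\e,
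\end{equation}
and that one can then require $x\perp T^jx$ for $1\le j\le n-1$. Thus $n-1$ of Arveson's $\binom n2$ relations remain exact, and the others become approximate. Their later work \cite{MT2}, see also the survey \cite{MT3}, gives much finer control of the compressions of the powers $T^j$. To our knowledge, the remaining relations $T^jx\perp T^kx$ have not been settled.

We show that these relations cannot be achieved in general, even for $n=3$, and we determine when they can. There is one evident obstruction. Let $\cP_0$ be the space of real-valued polynomials $p(z)=\sum_{j\ne k}a_{jk}z^j\bar z^k$, and put
$$
p[T]=\sum a_{jk}T^{*k}T^j .
$$
A vector with a sufficiently long orthogonal orbit satisfies $\langle p[T]x,x\rangle=0$. If $p[T]\ge0$, this confines it to the kernel of $p[T]$, where a new inequality may appear. So let $\cF(T)$ be the family of subspaces of the underlying space $H$ which are obtained from $H$ by finitely many operations of the following two kinds:
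\begin{itemize}
\item[(F1)] pass from $M$ to a subspace of finite codimension in $M$;
\item[(F2)] pass from $M$ to $\{x\in M:\langle p[T]x,x\rangle=0\}$, where $p\in\cP_0$ satisfies $\langle p[T]x,x\rangle\ge0$ for all $x\in M$.
\end{itemize}
Define
$$
\si_\perp(T)=\Bigl\{\la\in\CC:\ \inf_{x\in M,\ \|x\|=1}\|(T-\la)x\|=0\ \text{ for all }M\in\cF(T)\Bigr\}.
$$
If only (F1) is allowed, this is the definition of $\si_{\pi e}(T)$. Our main result says that there are no further obstructions.

\begin{theorem}\label{main1}
For every bounded linear operator $T$ on $H$, the following are equivalent.
\begin{itemize}
\item[(i)] $\TT\subset\si_\perp(T)$;
\item[(ii)] for each $n\in\NN$ there is $x\in H$ such that $x,Tx,\dots,T^{n-1}x$ are mutually orthogonal and have norms in $[\frac12,2]$;
\item[(iii)] for all $\e>0$ and $n\in\NN$ there is an infinite-dimensional subspace $L\subset H$ such that
$$
T^jL\perp T^kL,\qquad 0\le k<j\le n-1,
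$$
and every unit vector $x\in L$ satisfies \eqref{almost}.
\end{itemize}
\end{theorem}

We say that $T$ \emph{has orthogonal towers} if these conditions hold. The set $\si_\perp(T)$ cannot be replaced by any of the usual spectra, since an operator similar to the bilateral shift may fail to have orthogonal towers. Nor can one bound the number of operations (F2). Both facts are proved in Section \ref{examples}.

The shape of the spectrum nevertheless often decides the matter, and we can say exactly when. Write complex numbers as $\rho\zeta$ with $\rho\in\RR$ and $\zeta\in\TT$. We say that a compact set $K\subset\CC$ \emph{pins} the circle $r\TT$, $r\ge0$, if
\begin{itemize}
\item[(P1)] for every open arc $J\subset\TT$ and every $\de>0$, the set $K$ contains a point $\rho\zeta$ with $\zeta\in J$ and $0<|\rho-r|<\de$;
\item[(P2)] for every real trigonometric polynomial $\varphi$ which changes sign on $\TT$, the set $K$ contains a point $\rho\zeta$ with $\rho$ strictly between $r$ and $r+\varphi(\zeta)$.
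\end{itemize}
Negative values of $\rho$ matter only for the degenerate circle $r=0$.

\begin{theorem}\label{main2}
For a compact set $K$ with $\TT\subset K\subset\CC$, the following are equivalent.
\begin{itemize}
\item[(i)] $K$ pins $r\TT$ for some $r\ge0$;
\item[(ii)] every operator $T$ with $\si_{\pi e}(T)\supset K$ has orthogonal towers;
\item[(iii)] every normal operator $T$ with $\si_{\pi e}(T)=K$ has orthogonal towers.
\end{itemize}
\end{theorem}

For example, $K$ pins $\TT$ if it accumulates at every point of $\TT$ from the inside, or at every point from the outside. This covers the closed disc, a spiral winding onto $\TT$, and the essential approximate point spectra which are dominating in the sense of the Scott Brown technique. On the other hand, the union of the left half of $\{\frac12\le|z|\le1\}$ and the right half of $\{1\le|z|\le2\}$ pins no circle. For an individual normal operator we obtain a complete answer in these terms (Theorem \ref{normal}).

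Finally, under the original hypothesis of \cite{MT1}, we find all sets of relations which can be made exact.

\begin{theorem}\label{main3}
Let $n\in\NN$ and $\Gamma\subset\{(j,k):0\le k<j\le n-1\}$. The following are equivalent.
\begin{itemize}
\item[(i)] The differences $j-k$, $(j,k)\in\Gamma$, are pairwise distinct;
\item[(ii)] for every operator $T$ with $\TT\subset\si_{\pi e}(T)$ there is $x\ne0$ such that $T^jx\perp T^kx$ for all $(j,k)\in\Gamma$;
\item[(iii)] for every operator $T$ with $\TT\subset\si_{\pi e}(T)$ and every $\e>0$ there is an infinite-dimensional subspace $L$ such that $T^jL\perp T^kL$ for all $(j,k)\in\Gamma$, and every unit vector $x\in L$ satisfies \eqref{almost}.
\end{itemize}
\end{theorem}

The relations obtained in \cite{MT1} correspond to $\Gamma=\{(j,0):1\le j\le n-1\}$. Another choice shows that $x,Tx,T^3x,T^7x,\dots,T^{2^m-1}x$ can always be made mutually orthogonal.

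From \cite{MT1} we take the plan of building an almost orthogonal orbit from approximate eigenvectors and correcting it by means of joint numerical ranges. The correction there requires the origin to be an interior point of an essential numerical range. For the tuple $(T^{*k}T^j)_{0\le k<j<n}$ this interior may be empty, as it is when $n\ge3$ and $I-T^*T$ is compact. In Section \ref{numer} we give a correction which needs only indefiniteness. The operation (F2), an analogue of facial reduction in convex optimization \cite{BW}, leads to a subspace where that correction applies. The key to the converse is that each $M\in\cF(T)$ contains all but boundedly many dimensions of the span of any orthogonal orbit. Theorems \ref{main1} and \ref{main3} are proved in Section \ref{circles}, and Theorem \ref{main2} in Section \ref{shape}.

\section{Notation}

Hilbert spaces are complex and infinite-dimensional, subspaces are closed, and $B(H)$ is the algebra of bounded linear operators on $H$. The closed linear span is denoted by $\bigvee$, the open unit disc by $\DD$, and normalized arc length on $\TT$ by $\mu$. By a circle we always mean a set $r\TT$ with $r\ge0$.

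For a selfadjoint $A$ and a subspace $M$, the phrases ``$A\ge0$ on $M$'' and ``$A$ vanishes on $M$'' refer to the quadratic form $\langle Ax,x\rangle$, $x\in M$. For a tuple $\cA=(A_1,\dots,A_s)$ we put $\langle\cA x,x\rangle=(\langle A_ix,x\rangle)_{i=1}^s$.

Let $\cP$ be the real space of all real-valued polynomials $p(z)=\sum a_{jk}z^j\bar z^k$, and let
$$
p^\circ(z)=\int_\TT p(\zeta z)\,d\mu(\zeta)=\sum_j a_{jj}|z|^{2j}.
$$
Thus $\cP_0=\{p\in\cP:p^\circ=0\}$. If $g$ is a real polynomial in $|z|^2$, then $(gp)^\circ=gp^\circ$, so $g\cP_0\subset\cP_0$. We write $\cP_{0,n}$ for the set of $p\in\cP_0$ involving only indices $j,k\le n-1$.

\section{Preliminaries}

Let $T\in B(H)$. For a subspace $M$, not necessarily invariant, let $\si_\pi(T,M)$ be the set of $\la$ such that $(T-\la)x_i\to0$ for some unit vectors $x_i\in M$. Then $\si_{\pi e}(T)$ is the intersection of these sets over all $M$ of finite codimension, and $\si_\perp(T)$ is their intersection over $M\in\cF(T)$. In particular, $\si_\perp(T)\subset\si_{\pi e}(T)$, and $\si_\perp(T)=\emptyset$ if $\{0\}\in\cF(T)$. Note that (F2) does produce a subspace, namely the kernel of the compression of $p[T]$ to $M$.

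The set $\si_{\pi e}(T)$ is non-empty, compact and invariant under similarity, and it contains every non-isolated boundary point of $\si(T)$. We refer to \cite[Chapter III]{Muller} for these facts.

The map $p\mapsto p[T]=\sum a_{jk}T^{*k}T^j$, $p\in\cP$, is Agler's hereditary calculus \cite{Agler}. The operator $p[T]$ is selfadjoint, and
$$
\langle p[T]x,x\rangle=\sum a_{jk}\langle T^jx,T^kx\rangle .
$$
Hence $x,Tx,\dots,T^{n-1}x$ are mutually orthogonal if and only if $\langle p[T]x,x\rangle=0$ for all $p\in\cP_{0,n}$. Testing on approximate eigenvectors gives
\begin{equation}\label{test}
p[T]\ge0\text{ on }M\qquad\Longrightarrow\qquad p\ge0\text{ on }\si_\pi(T,M).
\end{equation}

\begin{lemma}\label{divide}
If $p\in\cP_0$ and $p\ge0$ on $\TT$, then $p=(1-|z|^2)q$ with $q\in\cP_0$.
\end{lemma}

\begin{proof}
Since $p$ has mean zero on $\TT$, it vanishes there. Reducing each monomial modulo $1-z\bar z$, write $p=(1-|z|^2)q+h$ with $h$ harmonic. Then $h=0$ on $\TT$, so $h=0$. Hence $q$ is real and $(1-|z|^2)q^\circ=p^\circ=0$.
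\end{proof}

\begin{lemma}\label{equal}
Suppose that $p[T]$ has finite rank whenever $p\in\cP_0$ and $p[T]\ge0$ on a subspace of finite codimension. Then $\si_\perp(T)=\si_{\pi e}(T)$.
\end{lemma}

\begin{proof}
By assumption, both (F1) and (F2) preserve finiteness of codimension.
\end{proof}

\section{Numerical ranges of indefinite tuples}\label{numer}

We need a special case of B\'ar\'any's colourful Carath\'eodory theorem for cones \cite{Barany}, and we include its short proof. Tverberg's theorem has been applied to numerical ranges in a related way in \cite{KLV} and \cite{LiPoon}.

\begin{lemma}\label{colour}
Let $W_1,\dots,W_s\subset\RR^s$ be finite sets. Suppose that for each $i$ and each non-zero $a\in\RR^s$ there is $w\in W_i$ with $a\cdot w>0$. Then every $b\in\RR^s$ has the form $\sum_{i=1}^sc_iw_i$ with $c_i\ge0$ and $w_i\in W_i$.
\end{lemma}

\begin{proof}
The sums of this form fill finitely many closed cones. Let $y=\sum c_iw_i$ be one nearest to $b$, and suppose that $a=b-y\ne0$. By minimality, $a\cdot w_i=0$ whenever $c_i>0$. Carath\'eodory's theorem in the hyperplane $a^\perp$ expresses $y$ as a non-negative combination of at most $s-1$ of the $w_i$. If the index $l$ is not used, take $w\in W_l$ with $a\cdot w>0$. For small $t>0$, the vector $y+tw$ has the required form and is nearer to $b$, a contradiction.
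\end{proof}

The next statement takes the place of \cite[Proposition 4.1]{MT1}. Unlike that result, it can be applied when some or all of the operators are compact.

\begin{proposition}\label{basic}
Let $\cA=(A_1,\dots,A_s)$ be a tuple of selfadjoint operators on $H$, and let $M\subset H$ be a subspace. Suppose that no operator $\sum a_iA_i$ with $a\in\RR^s\setminus\{0\}$ is non-negative on a subspace of finite codimension in $M$. Then there are $C>0$ and a subspace $M'$ of finite codimension in $M$ such that for each $v\in M'$ some $u\in M$ satisfies
$$
u\perp v,\qquad \|u\|^2\le C\sum_{i=1}^s|\langle A_iv,v\rangle|,\qquad \langle\cA(v+u),v+u\rangle=0.
$$
\end{proposition}

\begin{proof}
For a finite set $X\subset H$ put $X^\#=\{x,A_1x,\dots,A_sx:x\in X\}^\perp$. This subspace has finite codimension.

We first show that
\begin{equation}\label{onto}
\{\langle\cA x,x\rangle:x\in N\}=\RR^s
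\end{equation}
for every subspace $N$ of finite codimension in $M$. By the assumption for $-a$, each unit vector $a\in\RR^s$ satisfies $a\cdot\langle\cA x,x\rangle>0$ for some $x\in N$. By compactness of the sphere, $x$ can be taken from a finite set $X_1\subset N$ independent of $a$. Choose successively finite sets
$$
X_i\subset N\cap(X_1\cup\dots\cup X_{i-1})^\#,\qquad 2\le i\le s,
$$
with the same property. Given $b\in\RR^s$, Lemma \ref{colour} yields $x_i\in X_i$ and $c_i\ge0$ with $b=\sum c_i\langle\cA x_i,x_i\rangle$. For $x=\sum c_i^{1/2}x_i$ all cross terms vanish, so $\langle\cA x,x\rangle=b$. This proves \eqref{onto}.

Using \eqref{onto}, choose successively $u_l\in M\cap\{u_1,\dots,u_{l-1}\}^\#$, $1\le l\le 2s$, so that the vectors $\langle\cA u_l,u_l\rangle$ are the standard basis vectors of $\RR^s$ and their negatives. Put
$$
M'=M\cap\{u_1,\dots,u_{2s}\}^\#,\qquad C=\max_l\|u_l\|^2.
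$$
For $v\in M'$ write $-\langle\cA v,v\rangle=\sum t_l\langle\cA u_l,u_l\rangle$ with $t_l\ge0$ and $\sum t_l=\sum_i|\langle A_iv,v\rangle|$. Then $u=\sum t_l^{1/2}u_l$ has the required properties.
\end{proof}

\section{Circles in the spectrum and exact orthogonality}\label{circles}

Fix $T\in B(H)$, and let $V$ be a linear subspace of $\cP_{0,n}$. We call a subspace $M\subset H$ \emph{$V$-balanced} if $p[T]$ vanishes on $M$ whenever $p\in V$ and $p[T]\ge0$ on a subspace of finite codimension in $M$. This property passes to subspaces of finite codimension in $M$.

\begin{lemma}\label{correct}
Let $M$ be $V$-balanced. There are $C>0$ and a subspace $M'$ of finite codimension in $M$ such that for each $v\in M'$ some $u\in M$ satisfies
$$
u\perp v,\qquad\|u\|^2\le C\sum_{0\le k<j\le n-1}|\langle T^jv,T^kv\rangle|,
$$
and $\langle p[T](v+u),v+u\rangle=0$ for all $p\in V$.
\end{lemma}

\begin{proof}
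Let $V_0$ be the space of those $p\in V$ for which $p[T]$ vanishes on $M$. If $V_0=V$, take $M'=M$ and $u=0$. Otherwise apply Proposition \ref{basic} to $(p_1[T],\dots,p_s[T])$, where $p_1,\dots,p_s$ is a basis of a complement of $V_0$ in $V$.
\end{proof}

\begin{proposition}\label{tower}
Let $M$ be $V$-balanced, and suppose that $\TT\subset\si_\pi(T,N)$ for every subspace $N$ of finite codimension in $M$. Then for each $\e>0$ there is an infinite-dimensional subspace $L\subset M$ such that $p[T]$ vanishes on $L$ for all $p\in V$, and every unit vector of $L$ satisfies \eqref{almost}.
\end{proposition}

\begin{proof}
Let $N$ have finite codimension in $M$. We first find one suitable vector in $N$. Let $N'\subset N$ be given by Lemma \ref{correct}, and put $\omega=e^{2\pi i/n}$. For $\eta>0$, choose successively orthonormal vectors $y_0,\dots,y_{n-1}\in N'$ with $\|(T-\omega^l)y_l\|<\eta$. As in \cite{MT1}, consider
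$$
v_j=\frac1{\sqrt n}\sum_{l=0}^{n-1}\omega^{jl}y_l,\qquad 0\le j\le n.
$$
The vectors $v_0,\dots,v_{n-1}$ are orthonormal, $v_n=v_0$, and $\|T^jv_0-v_j\|=O(\eta)$ as $\eta\to0$. Lemma \ref{correct} therefore gives a correction $u\in N$ of $v_0$ with $\|u\|=O(\eta^{1/2})$. The unit vector $x=(v_0+u)/\|v_0+u\|\in N$ satisfies
$$
\langle p[T]x,x\rangle=0\quad(p\in V),\qquad \|T^jx-v_j\|=O(\eta^{1/2})\quad(0\le j\le n).
$$
For small $\eta$ it satisfies \eqref{almost} with $\e/2$ in place of $\e$.

Now choose such vectors $x_1,x_2,\dots$ inductively, with
$$
x_m\in M\cap\{T^{*k}T^jx_l:\ 0\le j,k\le n,\ l<m\}^\perp,
$$
and put $L=\bigvee_m x_m$. The sequence $(x_m)$ is orthonormal. If $x=\sum c_mx_m$ is a unit vector, then
$$
\langle T^jx,T^kx\rangle=\sum_m|c_m|^2\langle T^jx_m,T^kx_m\rangle,\qquad0\le j,k\le n,
$$
and so also $\|T^nx-x\|^2=\sum|c_m|^2\|T^nx_m-x_m\|^2$. The assertions follow.
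\end{proof}

The operations (F1) and (F2) always lead to a balanced subspace.

\begin{lemma}\label{core}
For each $n\in\NN$, some $M\in\cF(T)$ is $\cP_{0,n}$-balanced.
\end{lemma}

\begin{proof}
Put $Z(M)=\{p\in\cP_{0,n}:p[T]\text{ vanishes on }M\}$, and choose $M\in\cF(T)$ with $\dim Z(M)$ maximal. Suppose that $p\in\cP_{0,n}$ and $p[T]\ge0$ on a subspace $M'$ of finite codimension in $M$. Then $M''=\{x\in M':\langle p[T]x,x\rangle=0\}$ belongs to $\cF(T)$, and $Z(M'')$ contains both $Z(M)$ and $p$. By maximality, $p\in Z(M)$.
\end{proof}

Next we show that these operations remove only a bounded part of any orthogonal orbit. A simple precursor appears in \cite[Section 4]{MT2}, where an inequality $\Re\sum_{j\ge1}c_jT^j\ge0$ is combined with the relations $x\perp T^jx$ to produce an eigenvector.

\begin{lemma}\label{bounded}
For each $M\in\cF(T)$ there is an integer $\kappa\ge0$ with the following property. If $n\in\NN$ and $x,Tx,\dots,T^{n-1}x$ are mutually orthogonal, with linear span $G$, then $G\cap M$ has codimension at most $\kappa$ in $G$.
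\end{lemma}

\begin{proof}
The assertion holds for $H$ and is preserved by (F1). Suppose that it holds for $M$ with the constant $\kappa$. Let $p\in\cP_{0,d}$ be such that $A=p[T]\ge0$ on $M$, and let $M_0=\{y\in M:\langle Ay,y\rangle=0\}$.

For $x$ as in the statement, put
$$
b_{jk}=\langle AT^jx,T^kx\rangle,\qquad 0\le j,k\le n-d.
$$
This is a linear combination of the numbers $\langle T^{j+\alpha}x,T^{k+\beta}x\rangle$ with $0\le\alpha,\beta\le d-1$ and $\alpha\ne\beta$. By orthogonality,
\begin{equation}\label{band}
b_{jk}=0\qquad\text{if }j=k\text{ or }|j-k|\ge d.
\end{equation}
Let $J$ be the set of indices of the non-zero rows of $(b_{jk})$. We claim that $J$ has at most $3d\kappa$ elements.

Otherwise there are $j_0,\dots,j_\kappa\in J$ at mutual distances at least $3d$. Choose $k_i$ with $b_{j_ik_i}\ne0$, so that $0<|j_i-k_i|<d$, and set
$$
y_i=T^{j_i}x-b_{j_ik_i}T^{k_i}x.
$$
By \eqref{band}, $\langle Ay_i,y_i\rangle=-2|b_{j_ik_i}|^2<0$ and $\langle Ay_i,y_l\rangle=0$ for $i\ne l$. So $A$ is negative definite on a $(\kappa+1)$-dimensional subspace of $G$. That subspace contains a non-zero vector of $M$, a contradiction.

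The operator $A$ vanishes on $G'=\bigvee\{T^jx:0\le j\le n-d,\ j\notin J\}$, which has codimension at most $3d\kappa+d$ in $G$. Since $G'\cap M\subset M_0$, the constant $\kappa+3d\kappa+d$ works for $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The implication (iii)$\Rightarrow$(ii) follows by taking $\e=1/2$.
\smallskip

(ii)$\Rightarrow$(i): Let $\la\in\TT$ and $M\in\cF(T)$, and let $\kappa$ be given by Lemma \ref{bounded}. For $m\in\NN$ take $x$ as in (ii) with $n=(\kappa+1)(m+1)$, and put
$$
y_i=\sum_{j=0}^{m-1}\la^{-j}T^{i(m+1)+j}x,\qquad0\le i\le\kappa.
$$
These vectors are mutually orthogonal, and $\|y_i\|^2\ge m/4$. The vectors
$$
(T-\la)y_i=\la^{1-m}T^{i(m+1)+m}x-\la T^{i(m+1)}x
$$
are mutually orthogonal too, and their squared norms are at most $8$. Hence $\|(T-\la)y\|^2\le\frac{32}m\|y\|^2$ on the $(\kappa+1)$-dimensional space $\bigvee_iy_i$. By Lemma \ref{bounded}, this space contains a unit vector of $M$. Letting $m\to\infty$ gives $\la\in\si_\pi(T,M)$.
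\smallskip

(i)$\Rightarrow$(iii): Let $M$ be given by Lemma \ref{core}. Its subspaces of finite codimension belong to $\cF(T)$, so Proposition \ref{tower} applies with $V=\cP_{0,n}$. On the resulting subspace $L$ we have $\langle T^jx,T^kx\rangle=0$ for $0\le k<j\le n-1$. Polarization gives $T^jL\perp T^kL$.
\end{proof}

The following consequence contains the existence part of Arveson's theorem.

\begin{corollary}\label{defect}
If $\TT\subset\si_{\pi e}(T)$ and $I-T^*T$ has finite rank, then $T$ has orthogonal towers.
\end{corollary}

\begin{proof}
Let $p\in\cP_0$ and $p[T]\ge0$ on a subspace of finite codimension. By \eqref{test} and Lemma \ref{divide}, $p[T]$ is a linear combination of operators $T^{*k}(I-T^*T)T^j$. So Lemma \ref{equal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Clearly (iii) implies (ii).
\smallskip

(ii)$\Rightarrow$(i): Let $T$ be multiplication by $z$ on the Hardy space $H^2$, equipped with the equivalent inner product
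$$
\langle f,g\rangle=\int_\TT f\bar g\,d\mu+\int_0^{1/2}f(t)\overline{g(t)}\,dt.
$$
Then $T$ is a subnormal contraction similar to the unilateral shift, so $\si_{\pi e}(T)=\TT$. We have
$$
\langle T^{k+d}f,T^kf\rangle=\int_\TT\zeta^d|f|^2\,d\mu+\int_0^{1/2}t^{2k+d}|f(t)|^2\,dt.
$$
If $f\ne0$, the last integral is strictly decreasing in $k$. So for each $d$ the relation $T^{k+d}f\perp T^kf$ holds for at most one $k$. In particular, $f,Tf,T^2f$ are never mutually orthogonal.
\smallskip

(i)$\Rightarrow$(iii): Let $V$ consist of the polynomials $p=\Re\sum_{(j,k)\in\Gamma}c_{jk}z^j\bar z^k$ with $c_{jk}\in\CC$. Suppose that $p\in V$ and $p[T]\ge0$ on a subspace of finite codimension. By \eqref{test} and Lemma \ref{divide}, $\Re\sum c_{jk}\zeta^{j-k}=0$ on $\TT$. The exponents are positive and distinct, so $p=0$. Thus $H$ is $V$-balanced, and (iii) follows from Proposition \ref{tower} and polarization.
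\end{proof}

Arveson's condition makes no reference to the norms of $T^jx$. It holds trivially if $T$ has a kernel, and the remaining case is settled as follows.

\begin{theorem}\label{nonorm}
For an injective $T\in B(H)$, the following are equivalent.
\begin{itemize}
\item[(i)] For each $n$ there is $x\ne0$ such that $x,Tx,\dots,T^{n-1}x$ are mutually orthogonal;
\item[(ii)] $\si_\perp(T)\supset r\TT$ for some $r\ge0$;
\item[(iii)] $\{0\}\notin\cF(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii), take $M$ from Lemma \ref{core}, and let $M'$ be as in Lemma \ref{correct}. Since $M'\in\cF(T)$, it contains a vector $v\ne0$. Its correction $u$ is orthogonal to $v$, so $x=v+u$ is non-zero and satisfies (i).

Assume (i), and let $x_n$ correspond to $n$. Put $e_{n,j}=T^jx_n/\|T^jx_n\|$, so that $Te_{n,j}=w_{n,j}e_{n,j+1}$ with $0<w_{n,j}\le\|T\|$. Restrict $n$ to a subsequence along which $w_{n,j}\to w_j$ for each $j$, and define $S$ on $\ell^2$ by $Se_j=w_je_{j+1}$. Since $S$ is unitarily equivalent to $\zeta S$ for all $\zeta\in\TT$, the non-empty set $\si_{\pi e}(S)$ contains a circle. It suffices to show that $\si_{\pi e}(S)\subset\si_\perp(T)$.

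Let $\la\in\si_{\pi e}(S)$, $M\in\cF(T)$ and $\e>0$, and take $\kappa$ from Lemma \ref{bounded}. There is a $(\kappa+1)$-dimensional subspace $G\subset\ell^2$ with $\|(S-\la)|_G\|<\e$. After a small perturbation, $G\subset\bigvee_{j\le m}e_j$ for some $m$. For $n\ge m+2$ the map $J_n:e_j\mapsto e_{n,j}$, $j\le m+1$, is isometric, and $\|(TJ_n-J_nS)|_G\|\to0$. So $\|(T-\la)|_{J_nG}\|<\e$ for large $n$, while $J_nG\cap M\ne\{0\}$ by Lemma \ref{bounded}. Hence $\la\in\si_\pi(T,M)$.
\end{proof}

\section{The shape of the spectrum}\label{shape}

In view of \eqref{test}, we have to find the compact sets on which a non-zero $p\in\cP_0$ can be non-negative. We begin with the local problem near one circle.

Two ways of extending a real trigonometric polynomial $\psi$ will be used. For $r>0$, there is a harmonic polynomial $\Psi\in\cP$ with $\Psi(r\zeta)=\psi(\zeta)$. If $d\ge\deg\psi$ and $\psi(-\zeta)=(-1)^d\psi(\zeta)$, then $\rho\zeta\mapsto\rho^d\psi(\zeta)$ also belongs to $\cP$, because $\rho^d\zeta^k=z^{(d+k)/2}\bar z^{(d-k)/2}$. Both extensions lie in $\cP_0$ if $\psi$ has mean zero.

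\begin{lemma}\label{local}
Let $K\subset\CC$ be compact, and suppose that $K$ does not pin $r\TT$. Then there are $p\in\cP_0$ and an integer $N\ge0$ such that
$$
p(z)\ge(|z|^2-r^2)^{2N}
$$
for all $z\in K$ with $|z|$ sufficiently close to $r$. If $r\TT\not\subset K$, one can take $N=0$.
\end{lemma}

\begin{proof}
For each proper closed set $F\subset\TT$ there is a real trigonometric polynomial $\psi_F$ of mean zero with $\psi_F>1$ on $F$. Indeed, take a Fej\'er mean of a real continuous function of mean zero which equals $2$ on $F$. If $F=-F$, averaging lets us assume that $\psi_F(-\zeta)=\psi_F(\zeta)$.
\smallskip

\emph{Case 1: $r\TT\not\subset K$.} If $r=0$, the assertion is vacuous. If $r>0$, take the harmonic extension of $\psi_F$ with $F=\{\zeta\in\TT:r\zeta\in K\}$. It exceeds $1$ on $K\cap r\TT$, and hence on the part of $K$ near $r\TT$.
\smallskip

\emph{Case 2: {\rm(P1)} fails, for an arc $J$.} If $r>0$, the closure of $K\setminus r\TT$ does not contain $r\TT$. Apply Case 1 to this closure and multiply the result by $(|z|^2-r^2)^2$. If $r=0$, then all small non-zero $z\in K$ satisfy $z/|z|\in F=\TT\setminus(J\cup(-J))$. Take $p(\rho\zeta)=\rho^{4N}\psi_F(\zeta)$ with $N$ large.
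\smallskip

In the remaining cases (P1) holds and (P2) fails for some $\varphi$. The latter means that
\begin{equation}\label{gap}
(\rho-r)\varphi(\zeta)\le(\rho-r)^2\qquad\text{whenever }\rho\zeta\in K.
\end{equation}

\emph{Case 3: $r>0$.} Let $\Phi$ be the harmonic extension of $\varphi$, and put $g=|z|^2-r^2$. For $z=\rho\zeta\in K$ with $\rho\ge0$, it follows from \eqref{gap} that
$$
g(z)\Phi(z)=(\rho+r)(\rho-r)\bigl(\varphi(\zeta)+O(|\rho-r|)\bigr)\le Cg(z)^2
$$
for a constant $C$. So $q=(C+1)g-\Phi$ satisfies $gq\ge g^2$ on $K$. Since $q$ changes sign on $r\TT$, there are $h_+,h_-\in\cP$, strictly positive on $r\TT$, with $(qh_+)^\circ(r)>0>(qh_-)^\circ(r)$. The polynomial
$$
h=(qh_+)^\circ h_--(qh_-)^\circ h_+
$$
is strictly positive on $r\TT$, and $(qh)^\circ=0$. A large multiple of $gqh$ has the required properties with $N=1$.
\smallskip

\emph{Case 4: $r=0$.} Apply \eqref{gap} to both $(\rho,\zeta)$ and $(-\rho,-\zeta)$. We find that $\psi(\zeta)=\frac12(\varphi(\zeta)-\varphi(-\zeta))$ satisfies $\rho\psi(\zeta)\le\rho^2$ for $\rho\zeta\in K$. Moreover, $\psi\ne0$, for otherwise the same two inequalities give $|\varphi(\zeta)|\le|\rho|$ for $\rho\zeta\in K\setminus\{0\}$, contrary to (P1). Put $c=2/\int\psi^2d\mu$ and
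\begin{align*}
p(\rho\zeta)&=2\rho^{4N-2}\bigl(2\rho^2-\rho\psi(\zeta)\bigr)\bigl(1+c\rho\psi(\zeta)\bigr)\\
&=-2\rho^{4N-1}\psi(\zeta)+2\rho^{4N}\bigl(2-c\psi(\zeta)^2\bigr)+4c\rho^{4N+1}\psi(\zeta).
\end{align*}
The second expression shows that $p\in\cP_0$ for large $N$. The first shows that $p\ge\rho^{4N}$ on $K$ near the origin.
\end{proof}

\begin{proposition}\label{pin}
A compact set $K\subset\CC$ pins some circle if and only if no non-zero $p\in\cP_0$ is non-negative on $K$.
\end{proposition}

\begin{proof}
Let $0\ne p\in\cP_0$ and $r\ge0$. Expand $p(\rho\zeta)$ in powers of $\rho-r$. The coefficients are real trigonometric polynomials of mean zero, so the first non-zero one, $\psi$, changes sign. For some $m\ge0$ and $C>0$ we have
\begin{equation}\label{expand}
p(\rho\zeta)=(\rho-r)^m\bigl(\psi(\zeta)+\eta(\rho,\zeta)\bigr),\qquad|\eta(\rho,\zeta)|\le C|\rho-r|,
\end{equation}
whenever $|\rho-r|\le1$.

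Suppose that $K$ pins $r\TT$. If $m$ is even, apply (P1) to an arc on whose closure $\psi<0$. This gives a point of $K$ where $p<0$. If $m$ is odd, apply (P2) to $\varphi=-c\psi$, where $c>0$, $cC<1$ and $c\max|\psi|\le1$. At the resulting point of $K$ the two factors in \eqref{expand} have opposite signs, so again $p<0$.

Conversely, suppose that $K$ pins no circle. Then $K$ contains only finitely many circles $r_i\TT$, since a limit of distinct circles contained in $K$ is pinned. Choose $R>0$ with $K\subset R\overline\DD$. Put $g(t)=c\prod_i(t-r_i^2)^2$, where $c>0$ is such that $g\le1$ on $[0,R^2]$. By Lemma \ref{local} and compactness, there are an integer $N$, a finite cover of $[0,R^2]$ by open intervals $U_l$, and $p_l\in\cP_0$ such that
$$
p_l(z)\ge g(|z|^2)^N,\qquad z\in K,\ |z|^2\in U_l.
$$

Let $(\chi_l)$ be a smooth partition of unity on $[0,R^2]$ subordinate to this cover. By Hermite interpolation, $\chi_l=a_l+g^Nb_l$, where $a_l$ is a real polynomial and $b_l$ is continuous. Approximating $b_l$ uniformly, we obtain for any $\de>0$ real polynomials $h_l$ with $|h_l-\chi_l|\le\de g^N$ on $[0,R^2]$. Then $p(z)=\sum_lh_l(|z|^2)p_l(z)$ belongs to $\cP_0$, and for small $\de$,
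$$
p(z)\ge\Bigl(1-\de\sum_l\max_K|p_l|\Bigr)g(|z|^2)^N\ge\tfrac12g(|z|^2)^N,\qquad z\in K.
$$
If $p\ne0$, we are done. If $p=0$, then $g(|z|^2)$ vanishes on $K$, and we use $g(|z|^2)\Re z$ instead.
\end{proof}

We can now decide which normal operators have orthogonal towers.

\begin{theorem}\label{normal}
Let $T$ be normal, with spectral measure $E$, and let $\TT\subset\si(T)$. Then $T$ has orthogonal towers if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $E(J)\ne0$ for every open arc $J\subset\TT$;
\item[(b)] $\si(T)$ pins some circle.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, the unitary operator $T|_{E(\TT)H}$ has spectrum $\TT$, and Corollary \ref{defect} applies to it. So $T$ satisfies condition (ii) of Theorem \ref{main1}.

Assume (b). Let $p\in\cP_0$ be such that $p[T]=\int p\,dE$ is non-negative on a subspace of finite codimension. Then $E(\{p<0\})$ has finite rank, so $p$ is negative at only finitely many points $\la_i\in\si(T)$. The polynomial $p\prod_i(|z|^2-|\la_i|^2)^2\in\cP_0$ is non-negative on $\si(T)$, whence $p=0$ by Proposition \ref{pin}. By Lemma \ref{equal}, $\si_\perp(T)=\si_{\pi e}(T)\supset\TT$.

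Suppose that (a) and (b) both fail. Take an open arc $J$ with $E(J)=0$, and a non-zero $p\in\cP_0$ with $p\ge0$ on $\si(T)$. By (F2), $M_1=E(\{p=0\})H\in\cF(T)$. The function $g=(p^2)^\circ$ is a non-zero, non-negative polynomial in $|z|^2$, so its zero set $Z$ is a finite union of circles. We have $g-p^2\in\cP_0$, and $(g-p^2)[T]$ agrees on $M_1$ with $g[T]\ge0$. Using (F2) again, we get $M_2=M_1\cap E(Z)H\in\cF(T)$. The set $Z\setminus J$ is closed and $M_2\subset E(Z\setminus J)H$, so $\si_\pi(T,M_2)\cap J=\emptyset$. Thus $\TT\not\subset\si_\perp(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (ii) implies (iii).
\smallskip

(i)$\Rightarrow$(ii): Let $p\in\cP_0$ and $p[T]\ge0$ on a subspace of finite codimension. Then $p\ge0$ on $K$ by \eqref{test}, so $p=0$ by Proposition \ref{pin}. Lemma \ref{equal} gives $\si_\perp(T)=\si_{\pi e}(T)\supset\TT$.
\smallskip

(iii)$\Rightarrow$(i): If $K$ pins no circle, there is a non-zero $p\in\cP_0$ with $p\ge0$ on $K$. By \eqref{expand} with $r=1$, there are an open arc $J$ and $\de>0$ such that $p(\rho\zeta)>0$ for $\zeta\in J$ and $1<\rho\le1+\de$. Let $(\zeta_k)_{k\ge1}$ be a dense sequence in $J$. Let $T$ be a diagonal operator whose entries are the numbers $(1+\de/k)\zeta_k$, together with the points of a countable dense subset of $K\setminus J$, each of the latter repeated infinitely often. Then $\si_{\pi e}(T)=K$, $E(J)=0$, and $p\ge0$ on $\si(T)$. By Proposition \ref{pin} and Theorem \ref{normal}, $T$ does not have orthogonal towers.
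\end{proof}

\begin{remark}
The conditions on the norms and on $T^nx-x$ have to remain approximate. Multiplication by $z$ on $L^2(\DD)$, with area measure, has orthogonal towers by Theorem \ref{main2}, but it satisfies $\|Tx\|<\|x\|$ for all $x\ne0$.
\end{remark}

\section{Similarity, multiplicity and the number of reductions}\label{examples}

When the spectrum pins no circle, a small change of the inner product can destroy all long orthogonal orbits.

\begin{proposition}\label{renorm}
Let $R\in B(H)$ be a contraction such that $R^*$ has a cyclic unit vector $f$ and $(1-|z|^2)^m[R]$ has finite rank for some $m\ge1$. For each $\de\in(0,1)$ there is a Hilbert norm $|\cdot|$ with
$$
(1-\de)\|x\|^2\le|x|^2\le\|x\|^2
$$
such that the operator $T$ defined by $R$ on $(H,|\cdot|)$ satisfies $\{0\}\in\cF(T)$. If $\|x\|^2-\|Rx\|^2\ge|\langle x,f\rangle|^2$ for all $x$, then $T$ is also a contraction.
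\end{proposition}

\begin{proof}
Define $Y:H\to L^2[2,3]$ by $(Yx)(t)=\langle(t-R)^{-1}x,f\rangle$. Then $\|Y\|\le1$ and
$$
(YRx)(t)=t(Yx)(t)-\langle x,f\rangle.
$$
If $Yx=0$, then by analyticity $\langle R^jx,f\rangle=0$ for all $j$, so $x=0$. Put $|x|^2=\|x\|^2-\de\|Yx\|^2$.

Let $p=-(|z|^2-1)^m\Re z\in\cP_0$. Then $p[R]$ has finite rank, so
$$
M=\{x\in\ker p[R]:\ \langle R^jx,f\rangle=0,\ 0\le j\le m\}
$$
has finite codimension. For $x\in M$ and $j\le m+1$ we have $YR^jx=t^jYx$. Hence the quadratic form of $p[T]$, in the new inner product, takes at $x\in M$ the value
$$
\de\int_2^3t(t^2-1)^m|(Yx)(t)|^2\,dt.
$$
This is positive for $x\ne0$, so $\{0\}\in\cF(T)$. The last assertion follows from
$$
\|YRx\|^2\ge\tfrac12\|tYx\|^2-|\langle x,f\rangle|^2\ge\|Yx\|^2-|\langle x,f\rangle|^2. \qedhere
$$
\end{proof}

By Lemma \ref{bounded}, the orthogonal orbits of such a $T$ span spaces of bounded dimension. One may take for $R$ the bilateral shift on $L^2(\TT)$, with $m=1$. Indeed, by Szeg\H{o}'s theorem, any $f$ with $f\ne0$ a.e.\ and $\log|f|\notin L^1$ is cyclic for $R^*$. Thus Arveson's theorem fails for operators similar to a unitary, with similarity constants arbitrarily close to $1$.

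One may also take the backward Bergman shift, $Re_0=0$ and $Re_k=\sqrt{k/(k+1)}\,e_{k-1}$, with $f=e_0$ and $m=2$. Here $I-2R^*R+R^{*2}R^2$ is the projection onto $\CC e_0$. This gives a contraction $T$ without orthogonal towers such that $\si(T)=\overline\DD$ and both $T^k$ and $T^{*k}$ tend to zero strongly. In this example the obstruction disappears with infinite multiplicity.

\begin{proposition}
If $T^k\to0$ strongly and $\TT\subset\si(T)$, then $\widetilde T=T\oplus T\oplus\cdots$ has orthogonal towers.
\end{proposition}

\begin{proof}
Since $T$ is power bounded, $\TT\subset\si_{\pi e}(T)\subset\si_{\pi e}(\widetilde T)$. If $p[\widetilde T]\ge0$ on a subspace of finite codimension, then $p[T]\ge0$. By Lemma \ref{equal}, it suffices to show that no non-zero $p\in\cP_0$ satisfies $p[T]\ge0$. Suppose that $p$ is such a polynomial of least degree. By \eqref{test} and Lemma \ref{divide}, $p=(1-|z|^2)q$ with $q\in\cP_0$. Then $q[T]\ge T^*q[T]T$, and so
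$$
\langle q[T]x,x\rangle\ge\langle q[T]T^kx,T^kx\rangle\to0,\qquad k\to\infty.
$$
Thus $q[T]\ge0$, contradicting the choice of $p$.
\end{proof}

Finally, we show that the iteration in the definition of $\si_\perp(T)$ is needed.

\begin{proposition}
For each $s\in\NN$ there is an operator $T$, similar to a unilateral shift of finite multiplicity, such that $\si_\perp(T)=\emptyset$, while $\TT\subset\si_\pi(T,M)$ for every $M\in\cF(T)$ obtained with at most $s$ operations {\rm(F2)}.
\end{proposition}

\begin{proof}
Write $z=t+iy$, and put $\ell_j(F)=\int_0^{1/2}(\partial_y^jF)(t)\,dt$. For $0\le j\le s$ let $H_j$ be the Hardy space with the inner product $\int_\TT f\bar g\,d\mu+\de\,\ell_j(f\bar g)$. By Cauchy's estimates, this is an equivalent inner product for small $\de>0$. Let $T_j$ be multiplication by $z$ on $H_j$, and let $T=T_0\oplus\dots\oplus T_s$. If $p$ vanishes on $\TT$, then
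$$
\langle p[T_j]f,f\rangle=\de\,\ell_j(p|f|^2).
$$

The polynomial $p_l=(1-|z|^2)\,t\,y^l$ is odd in $t$, so it belongs to $\cP_0$. We have $p_l[T_j]=0$ for $j<l$, and $p_l[T_l]$ is positive and injective. Applying (F2) with $p_s,p_{s-1},\dots,p_0$ in turn, we obtain $\{0\}\in\cF(T)$.

Now suppose that $M$ contains a subspace of finite codimension in $H_0\oplus\dots\oplus H_l$, where $1\le l\le s$. Let $0\ne p\in\cP_0$ and $p[T]\ge0$ on $M$. Then $p$ vanishes on $\TT$, by \eqref{test} and Lemma \ref{divide}. Write $p=y^mq$, where $q$ does not vanish identically on $\RR$. We claim that $m\ge l$. If not, the quadratic form of $p[T_{m+1}]$ is non-negative on a subspace of finite codimension in $H_{m+1}$. This form is a positive multiple of
$$
Q(f)=\int_0^{1/2}\bigl(-2q\,\Im(f'\bar f)+(\partial_yq)|f|^2\bigr)\,dt,
$$
which is continuous on $C^1[0,1/2]$. Let $G$ be any finite-dimensional space of smooth functions supported in a subinterval of $(0,1/2)$ where $q\ne0$. Since
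$$
Q(e^{i\xi t}g)=Q(g)-2\xi\int_0^{1/2} q|g|^2\,dt,
$$
the form $Q$ is negative definite on $e^{i\xi t}G$ for a suitable $\xi\in\RR$. Approximating a basis by polynomials in the $C^1$ norm, we get negative definite subspaces of $H_{m+1}$ of every finite dimension. This contradiction proves the claim.

It follows that $p[T_j]=0$ for $j<l$. So the subspace produced by (F2) contains a subspace of finite codimension in $H_0\oplus\dots\oplus H_{l-1}$. After at most $s$ operations (F2), and any number of operations (F1), a subspace of finite codimension in $H_0$ remains. Since $\si_{\pi e}(T_0)=\TT$, the proof is complete.
\end{proof}

\end{document}
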